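# Uncrowding by shifting: explicit bijections for refined canonical Grothendieck polynomials and their duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang, Kim, Pan, Pappe and Schilling constructed a map Φ from hook-valued tableaux to pairs consisting of a semistandard tableau and an exquisite tableau. They proved that Φ is bijective by comparing two known formulas. We show that Φ is the iterate of one elementary invertible operation, the *shift*. This gives an explicit inverse of Φ and extends Φ to a larger family of bijections. We also construct the analogous bijections for marked reverse plane partitions, and a sign-reversing involution whose fixed points are exactly the image of arm uncrowding. These results solve the three open problems posed in their paper.

## 1. Introduction

### 1.1. Definitions

The cell $(i,j)$ lies in row $i$ and column $j$, and has content $j-i$. Rows are numbered from top to bottom. Let $\alpha_r,\beta_r$ ($r\in\mathbb Z$) be indeterminates, and let $\sigma$ be the substitution $\alpha_r\mapsto\alpha_{r-1}$, $\beta_r\mapsto\beta_{r-1}$.

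A *hook-valued tableau* has in each cell a positive integer $h$, a finite multiset of *arms* $\ge h$, and a finite set of *legs* $>h$. From cell to cell, entries increase weakly along rows and strictly down columns. The weight has a factor $x_n$ for each entry $n$, a factor $\alpha_j$ for each arm in column $j$, and a factor $\beta_i$ for each leg in row $i$. A tableau without arms is *set-valued*. Put
$$G_\lambda=\sum_{T\in \mathrm{HVT}(\lambda)}\mathrm{wt}(T).$$

A *marked reverse plane partition* is a filling $T$ by positive integers, weakly increasing along rows and columns, in which a cell $(i,j)$ may be marked if $T(i,j)=T(i,j+1)$. A marked cell has weight $\alpha_j$. An unmarked cell has weight $\beta_{i-1}$ if $T(i,j)=T(i-1,j)$, and weight $x_{T(i,j)}$ otherwise. Put
$$g_{\lambda/\nu}=\sum_{T\in\mathrm{MRPP}(\lambda/\nu)}\mathrm{wt}(T).$$
Up to signs of the parameters, these are the refined canonical stable Grothendieck polynomials and their duals [3, 4]. They refine the functions of Yeliussizov [13].

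A *colored tableau* assigns to each cell of a skew shape a positive integer, its *age*, and a color $\alpha$ or $\beta$. The *entry* of a cell $(i,j)$ of age $t$ is $\alpha_{j-t}$ or $\beta_{i-t}$, according to its color. The weight is the product of the entries. We use two families, both with ages at most $k$:

- $\mathrm{Inc}_k$, in which ages strictly increase along rows and columns;
- $\mathrm{Dec}_k$, in which ages weakly decrease along rows and columns.

Write $\mathrm{Inc}^+$ and $\mathrm{Dec}^+$ for the tableaux of these two kinds, with arbitrary $k$, whose entries all have positive index.

Replacing each age $t$ by $j-t$ shows that $\mathrm{Inc}^+$ is the set of *exquisite tableaux* of [6]. Replacing $t$ by $i-t$ identifies $\mathrm{Dec}^+$ with the *$\mathbb Z$-elegant tableaux* of [3], each with a choice of one term from the binomial weight of every cell.

### 1.2. Previous results

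Hwang, Jang, Kim, Song and Song [3, 4] proved, using determinants, that
$$G_\lambda=\sum_\mu s_\mu\sum_{E\in\mathrm{Inc}^+(\mu/\lambda)}\mathrm{wt}(E),\qquad g_\lambda=\sum_\mu s_\mu\sum_{D\in\mathrm{Dec}^+(\lambda/\mu)}\mathrm{wt}(D).\tag{1}$$

For the first identity, bijections were found by Buch [1] when $\alpha=0$ and by Hawkes and Scrimshaw [2] when $\beta=0$. The best general result is due to Jang, Kim, Pan, Pappe and Schilling [6]. They compose the uncrowding algorithm of [10] with the jeu de taquin of Goulden and Greene [12] to obtain an injection
$$\Phi:\mathrm{HVT}(\lambda)\longrightarrow\bigsqcup_\mu \mathrm{SSYT}(\mu)\times\mathrm{Inc}^+(\mu/\lambda),$$
and they deduce surjectivity from (1). The later paper [7] gives a lattice-model form of uncrowding for $\alpha=0$.

For the second identity, the "inflation" bijections of Lam and Pylyavskyy [8] and of [2] treat the cases where one family of parameters vanishes. Hawkes and Scrimshaw considered it unlikely that inflation extends to the general case.

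Iwao, Motegi and Scrimshaw [5, Corollary 4.16 and Remark 4.17] used free fermions to expand $G_\lambda$ in the functions $G_\mu|_{\alpha=0}$. Their coefficients count flagged plane partitions, and they asked how these compare with the recording tableaux of [10].

Problems 5.1–5.3 of [6] ask for combinatorial proofs of the bijectivity of $\Phi$, of the expansion in [5], and of the second identity in (1). To my knowledge all three have remained open.

### 1.3. New results

**Theorem A.**

1. For every $\lambda$ and $k\ge0$ there is an explicit weight-preserving bijection, with an explicit inverse, proving
$$G_\lambda\prod_{s=0}^{k-1}\prod_{n\ge1}\frac{1+\beta_{-s}x_n}{1-\alpha_{-s}x_n}=\sum_\mu\ \sum_{E\in\mathrm{Inc}_k(\mu/\lambda)}\mathrm{wt}(E)\,\sigma^kG_\mu .$$
2. On terms with only positive indices, these bijections stabilize as $k\to\infty$ to a bijection
$$\Psi:\mathrm{HVT}(\lambda)\to\bigsqcup_\mu\mathrm{SSYT}(\mu)\times\mathrm{Inc}^+(\mu/\lambda).$$
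On standard tableaux, $\Psi$ preserves descent sets and commutes with transposition.
3. $\Psi=\Phi$.

Let $\mathrm{PP}(\mu/\lambda)$ be the set of fillings $R$ that weakly decrease along rows and columns and satisfy $1\le R(i,j)<j$. Give the cell $(i,j)$ weight $-\beta_i$ if $R(i,j)=R(i+1,j)$, and weight $\alpha_{R(i,j)}$ otherwise.

**Theorem B.** Consider the pairs $(T,R)$ in which $T$ is a set-valued tableau of some shape $\mu$ and $R\in\mathrm{PP}(\mu/\lambda)$. There is an explicit sign-reversing involution on these pairs whose fixed points are exactly the images of $\mathrm{HVT}(\lambda)$ under arm uncrowding, with each recorded $\alpha_d$ written as $d$. It proves
$$G_\lambda=\sum_\mu\ \sum_{R\in\mathrm{PP}(\mu/\lambda)}\mathrm{wt}(R)\;G_\mu|_{\alpha=0}.$$

**Theorem C.** For all $\rho\subseteq\lambda$ and $k\ge0$ there is an explicit weight-preserving bijection proving
$$\sum_\nu\ \sum_{D\in\mathrm{Dec}_k(\nu/\rho)}\mathrm{wt}(D)\,g_{\lambda/\nu}=\sum_\mu\ \sum_{D\in\mathrm{Dec}_k(\lambda/\mu)}\mathrm{wt}(D)\,\sigma^kg_{\mu/\rho}.$$
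For $\rho=\varnothing$ and large $k$ it restricts to a weight-preserving bijection
$$\mathrm{MRPP}(\lambda)\to\bigsqcup_\mu\mathrm{SSYT}(\mu)\times\mathrm{Dec}^+(\lambda/\mu).$$

The identities (1) and the expansion in Theorem B are known. What is new is the bijections, the involution, and the equality $\Psi=\Phi$. The proofs use only definitions from the papers cited.

The shift rests on the fact that a cell can be read from its smallest or from its largest entry. For set-valued tableaux these two decompositions appear in [9]; see also [11].

## 2. Words and standardization

A *word* of shape $\lambda$ is a sequence $W=Y_1\cdots Y_N$ of letters $H_u$ ($u$ a cell), $A_j$ ($j\ge0$) and $L_i$ ($i\ge0$) that builds partitions $\varnothing=\kappa_0,\kappa_1,\dots,\kappa_N=\lambda$ as follows.

- If $Y_k=H_u$, then $u$ is addable to $\kappa_{k-1}$, and $\kappa_k=\kappa_{k-1}\cup\{u\}$.
- If $Y_k=A_j$, then $\kappa_k=\kappa_{k-1}$, and this partition has an addable cell in column $j+1$.
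- If $Y_k=L_i$, then $\kappa_k=\kappa_{k-1}$, and this partition has an addable cell in row $i+1$.

The addable cell in question is the *target* of the position $k$. The cells of $\kappa_k$ are *present at time $k$*.

The *home* of $k$ is $u$ for $H_u$, the removable cell of $\kappa_k$ in column $j$ for $A_j$, and the removable cell in row $i$ for $L_i$. The homes of $A_0$ and $L_0$ are virtual removable cells of content $-\infty$ and $+\infty$.

A word is *proper* if it has no $A_0$ or $L_0$. Place each $k$ in its home, as an arm if $Y_k$ is an $A$ and as a leg if $Y_k$ is an $L$. This identifies proper words with *standard* hook-valued tableaux, those containing each of $1,\dots,N$ once. Transposition transposes the cells and exchanges $A_r\leftrightarrow L_r$ and $\alpha_r\leftrightarrow\beta_r$.

Call $k<N$ a *descent* if the home of $k+1$ has smaller content than the home of $k$, or if the two homes coincide and $Y_{k+1}$ is an $L$.

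**Lemma 2.1.** The following are equivalent.

1. $k$ is a descent.
2. The target of $k+1$ has smaller content than the home of $k$. For proper words, this says that it lies in a lower row.
3. The target of $k+1$ has smaller content than the target of $k$, or the two targets coincide and $Y_k$ is an $L$.

*Proof.* Ordered by content, the removable and addable cells of $\kappa_k$ alternate, the virtual cells included. Number them consecutively, giving the removable cells even numbers. Let $h,t$ be the numbers of the home and target of $k$, and $h',t'$ those of $k+1$. Then $h$ is even and $t'$ is odd. Each of $t-h$ and $t'-h'$ equals $0$, $1$ or $-1$ according as the letter is an $H$, $A$ or $L$. In all three cases, each of (1) and (3) says that $t'<h$. ∎

A sequence $v_1\le\dots\le v_N$ of positive integers is *compatible* with $W$ if $v_k<v_{k+1}$ at every descent $k$. The pair $(W,v)$ has weight $\prod_k x_{v_k}$, times $\alpha_j$ for each $A_j$ and $\beta_i$ for each $L_i$.

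**Lemma 2.2.** Replacing $k$ by $v_k$ is a bijection from compatible pairs $(W,v)$ of shape $\lambda$ to triples consisting of a tableau in $\mathrm{HVT}(\lambda)$, a finite multiset (the values of the letters $A_0$), and a finite set (the values of the letters $L_0$).

*Proof.* Along a run without descents, the home either moves to larger content or repeats with a letter $A$. So equal values never occupy two cells of a column, no leg equals an earlier entry of its cell, and no two letters $L_0$ have the same value.

For the inverse, number the entries in increasing order of value. Break ties from left to right, with the multiset first and the set last, and with arms last within a cell. Equal entries of a tableau occupy a horizontal strip, so this is the unique way to break ties that gives a word with no descent between equal values. ∎

It therefore suffices to construct descent-preserving bijections on words.

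## 3. The shift

Let $W$ have shape $\lambda$. For a cell $u=(i,j)$, let $k_1<\dots<k_m$ be the positions with target $u$. The *string* of $u$ is
$$k_1\,Y_{k_1}\,k_2\,Y_{k_2}\cdots k_m\,Y_{k_m}.$$
Its letters are $A_{j-1}$ or $L_{i-1}$, except that the last is $H_u$ if $u\in\lambda$. If $u\notin\lambda$ and its string is nonempty, then $u$ is addable to $\lambda$.

**Definition.** The *shift* $SW$ is obtained by doing the following in every nonempty string. Give $k_1$ the letter $H_u$. Give every other position the letter on its left, with the index raised by one.

The last letter of each string is left over. For $u\notin\lambda$, color $u$ with $\alpha$ if this letter is an $A$, and with $\beta$ if it is an $L$. These colored cells form the *record* $\mathrm{rec}(W)$.

**Proposition 3.1.** The map $W\mapsto(SW,\mathrm{rec}(W))$ is a bijection from words of shape $\lambda$ to pairs consisting of a proper word of some shape $\mu$ and an element of $\mathrm{Inc}_1(\mu/\lambda)$. Homes in $SW$ are targets in $W$. The shift preserves descents, and
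$$\mathrm{wt}(W,v)=\mathrm{wt}(\mathrm{rec}(W))\cdot\sigma\,\mathrm{wt}(SW,v).$$

*Proof.* A cell can be a target only after its upper and left neighbors are present, and hence only after their strings have ended. So placing each position in its target gives a standard tableau, and this tableau is $SW$.

For the inverse, note that $\mu/\lambda$ consists of removable cells of $\mu$. In each cell $u=(i,j)$ of $\mu$, let $k_1<\dots<k_m$ be the positions with home $u$. For $r<m$, give $k_r$ the letter of $k_{r+1}$ with its index lowered by one. Give $k_m$ the letter $H_u$ if $u\in\lambda$, and otherwise $A_{j-1}$ or $L_{i-1}$ according to the color of $u$.

The upper and left neighbors of $u$ lie in $\lambda$ and receive their letters $H$ before $k_1$. So $u$ is addable at each of $k_1,\dots,k_m$. We obtain a word of shape $\lambda$ whose targets are the given homes, and the two constructions are mutually inverse.

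Condition (3) of Lemma 2.1 for $W$ is the definition of a descent of $SW$. The weight formula is immediate. ∎

**Proof of Theorem A(1) and A(2).** Proposition 3.1 and Lemma 2.2 give the case $k=1$. For general $k$, apply this case $k$ times, supplying a new multiset and set each time. Give the cells of the $t$-th record age $t$. A sequence of $k$ records is the same as an element of $\mathrm{Inc}_k$.

Now restrict to terms of degree $N$ in $x$ with only positive indices, and take $k\ge N$. On the left, all the supplied multisets and sets are empty. On the right, the hook-valued tableau has no arms or legs, since $\sigma^k$ would make their indices nonpositive. Every element of $\mathrm{Inc}^+(\mu/\lambda)$ with $|\mu|=N$ has ages less than $N$. So the restriction is the required bijection $\Psi$. It preserves descents and commutes with transposition because $S$ does. ∎

Thus $\Psi(W)=(P(W),E(W))$, where $P(W)=S^NW$ and $E(W)$ collects the records. To invert $\Psi$, undo one shift for each age, starting with the largest.

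**Example.** Let $W=H_{11}H_{12}H_{13}H_{21}A_1L_1$. The string of $(2,2)$ is $5\,A_1\,6\,L_1$. So $SW$ ends with $H_{22}A_2$, and $S^2W$ ends with $H_{22}H_{23}$. The tableau $E(W)$ has $\beta_1$ in $(2,2)$ and $\alpha_1$ in $(2,3)$.

## 4. The iterated shift is Φ

### 4.1. The map of [6]

The *arm bump* takes the largest arm $a$ in the rightmost column $c$ that has arms, and the smallest entry $k\ge a$ of column $c+1$. Then $a$ takes the place of $k$, and $k$ becomes an arm of the same cell. If there is no such $k$, then $a$ forms a new cell at the end of column $c+1$. If $a$ stays in its row, the legs larger than $a$ in its old cell move with it.

The *leg bump* is the transposed operation. It moves the largest leg $\ell$ of the last row that has legs to the place of the first entry $>\ell$ of the next row. If $\ell$ stays in its column, the arms $\ge\ell$ of its old cell move with it.

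*Arm uncrowding* applies arm bumps until a cell is created, records $\alpha_c$ in that cell, where $c$ is the starting column, and repeats until no arms remain. *Leg uncrowding* then does the same with legs, recording $\beta_r$ for the starting row $r$. The result is a semistandard tableau and a recording tableau $Q$.

An $\alpha$-entry of a colored tableau is *out of order* if its right or lower neighbor is a $\beta$-entry whose age is at most its own. A *slide* exchanges such an entry with the youngest of its right and lower $\beta$-neighbors, choosing the lower one in a tie. Entries keep their indices when they move.

This is [6, Definition 4.8] written in terms of ages. Indeed, for $\alpha_r$ at $(i,j)$, $\beta_s$ at $(i,j+1)$ and $\beta_t$ at $(i+1,j)$, the three inequalities used there are $i-s\le j-r$, $\ i+1-t\le j-r$ and $i+1-t\le i-s$.

The map $\mathrm{jdt}$ repeatedly slides the rightmost out-of-order entry of smallest index. The map $\Phi$ is arm uncrowding, then leg uncrowding, then $Q\mapsto\mathrm{jdt}(Q)$.

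### 4.2. Bumps on words

Let $W$ be a proper word containing $A_c$. Let $a$ be the position of the last $A_c$, with target $u=(p,c+1)$. Let $k$ be the first position after $a$ whose home is in column $c+1$. Define $B_cW$ as follows.

- If $k$ exists and $Y_k$ is not an $A$, put $Y_k$ at position $a$ and $A_{c+1}$ at position $k$.
- If $k$ does not exist, put $H_u$ at position $a$. We say that $B_c$ *creates* $u$.

We never apply $B_c$ when $Y_k$ is an $A$.

**Lemma 4.1.** $B_cW$ is a word with the same descents as $W$. The only homes that change are those of $a$ and, if $a$ stays in its row, of the later legs in its cell. These move from column $c$ to column $c+1$.

*Proof.* If $k$ exists, then $Y_k$ is either $H_u$, or $L_{p-1}$ with home $(p-1,c+1)$. In the second case no partition $\kappa_m$ changes, and both new letters are allowed.

Otherwise $u$ is now added at time $a$. Between $a$ and $k$ (after $a$, if there is no $k$), the only targets affected are those equal to $u$. They belong to letters $L_{p-1}$ whose homes lie beyond column $c+1$, so they become $(p,c+2)$. The only homes affected in this range are those of letters $L_p$, which move from $(p,c)$ to $u$. This proves everything except the claim about descents.

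Use Lemma 2.1(2). Only two relevant rows change. The home of $a$ moves from a row $r\ge p$ to a row $q\in\{p-1,p\}$, and the target of $k$ moves from row $p$ to a row $p'\le q$. If $k=a+1$, then $a$ is a descent of neither word. Otherwise there are two positions to check.

The status of $a$ changes only if the old target of $a+1$ lies in a row in $(q,r]$. Rows $p,\dots,r$ of $\kappa_a$ have equal length, so this forces $q=p-1$ and that target to be $u$. Then $a+1$ has its home in column $c+1$, contrary to the choice of $k$.

The status of $k-1$ changes only if its home lies in a row in $[p',p)$. Rows $p',\dots,q$ of the new $\kappa_{k-1}$ have equal length, so this forces $q=p-1$ and that home to be $(p-1,c+1)$. This again contradicts the choice of $k$. ∎

Write $B=B_c$ when $c$ is the largest index of an $A$ in $W$. Let $v$ be compatible with $W$. By the tie-breaking rule of Lemma 2.2:

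- an entry in the column after an arm $a$ has value $\ge v_a$ exactly when it comes after $a$;
- a leg in the cell of $a$ has value $>v_a$ exactly when it comes after $a$.

So the arm bump is $(W,v)\mapsto(BW,v)$. Likewise, an entry in the row after a leg $\ell$ has value $>v_\ell$, and an arm in its cell has value $\ge v_\ell$, exactly when it comes after $\ell$. So the leg bump is the transpose of $B$. It too preserves descents, since transposition complements the descent set. Hence it suffices to prove $\Psi=\Phi$ on proper words.

### 4.3. Commuting a bump with the shift

Write $u^{\to}$ and $u^{\downarrow}$ for the right and lower neighbors of $u$.

**Lemma 4.2.** Let $W$ be proper, with largest $A$-index $c$. If $B$ creates no cell on $W$, then one of the following holds, where $z$ is a cell in column $c+2$.

1. $SBW=BSW$, the bump creates no cell on $SW$, and $\mathrm{rec}(BW)=\mathrm{rec}(W)$.
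2. $SBW=BSW$, the bump creates $z$ on $SW$, and $\mathrm{rec}(BW)$ is $\mathrm{rec}(W)$ together with $z$ colored $\alpha$.
3. $S^2BW=S^2W$, and the first two records of $BW$ and $W$ differ only in two colors. The cell $z$ of the first record and the cell $z^\downarrow$ of the second are colored $\alpha,\beta$ for $BW$, and $\beta,\alpha$ for $W$.

If $B$ creates $u$ on $W$, then one of the following holds.

4. $SBW=BSW$, the bump creates $u^\to$ on $SW$, and $\mathrm{rec}(W)$ is $\mathrm{rec}(BW)$ with a color $\beta$ moved from $u^\to$ to $u$.
5. $SBW=SW$, and $\mathrm{rec}(W)$ is $\mathrm{rec}(BW)$ together with $u$ colored $\alpha$.

In cases 1, 2 and 4, the largest $A$-index of $SW$ is $c+1$.

*Proof.* Let $a,u,k$ be as in §4.2, and let $a_1<\dots<a_s$ be the positions after $a$ in the string of $u$. They carry $L=L_{p-1}$, except for a possible final $H_u$. If $s\ge1$, then $a_1$ carries the last $A_{c+1}$ of $SW$.

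*Suppose that $k$ exists.* Then $k=a_e$ for some $e$. The bump deletes $A_c\,a_1\,L\cdots L\,a_e$ from the string of $u$, and inserts the segment
$$a_1\,L\cdots L\,a_e\,A_{c+1}$$
into the string of a cell $z$ in column $c+2$. If $e>1$, then $Y_k=H_u$, $z=u^\to$, and the segment goes at the front. In all cases the cells above $z$ are present in $W$ at time $a_1$. There are three possibilities.

First, some position $k'$ may directly follow the segment. Then $k'$ is the first position after $a_1$ whose home in $SW$ is in column $c+2$. The word $SBW$ arises from $SW$ by giving $a_1$ the letter of $k'$, and giving $k'$ the letter $A_{c+2}$. This is case 1.

Second, the segment may be the whole string. Then $SBW$ arises from $SW$ by giving $a_1$ the letter $H_z$. This is case 2.

Third, the segment may end the string without being all of it. Then $e=1$, the cell $z$ lies outside the shape of $W$, and its old string consists of letters $L$. The words $SW$ and $SBW$ differ only at $a_1$, where they have an $A$ and an $L$ respectively, both with target $z^\downarrow$. No later position has this target: there is no later $A_{c+1}$, no later position with home $z$, and no letter $H_{z^\downarrow}$. So the next shift records the differing letter. This is case 3.

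*Suppose that $k$ does not exist.* If $s=0$, the bump only changes the last letter of the string of $u$ from $A_c$ to $H_u$. This is case 5.

If $s\ge1$, then $(p-1,c+2)$ is present at time $a_1$. The bump also moves $a_1L\cdots a_sL$ to the previously empty string of $u^\to$. So $SBW$ arises from $SW$ by giving $a_1$ the letter $H_{u^\to}$. This is case 4. ∎

Define a colored tableau $E^\circ$ with a distinguished entry $\alpha_c$ as follows. If $B$ creates $u$ on $W$, add $\alpha_c$ to $E(BW)$ in the cell $u$. Otherwise, replace the unique $\alpha_{c+1}$ of $E(BW)$ by $\alpha_c$.

**Lemma 4.3.** We have $P(W)=P(BW)$. The tableau $E(W)$ is obtained from $E^\circ$ by slides of the distinguished entry, during which no other entry is out of order.

*Proof.* Apply Lemma 4.2 to $W_t=S^tW$ for $t=0,1,\dots$ until case 3 or 5 occurs. This happens, because $W_t$ eventually has no arms. Up to that point $S^tBW=BW_t$, and the largest $A$-index of $W_t$ is $c+t$. Hence $P(W)=P(BW)$. The sequence of cases has one of the forms
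$$1^*\,3,\qquad 1^*\,2\,4^*\,5,\qquad 4^*\,5,$$
where $*$ denotes any number of repetitions.

Suppose that case 3 occurs for $W_t$. In $E^\circ$ the distinguished entry is at $z$ and has age $t+2$. Below it is a $\beta$ of age $t+2$, and any right neighbor has age at least $t+2$. So it slides down, and the result is $E(W)$.

In the other two forms, consider each $t$ for which $B$ creates a cell $u_t$ on $W_t$. Let $E_t$ consist of the first $t$ records of $W$, the entry $\alpha_c$ at $u_t$, and the records of $BW$ after the $t$-th. For the first such $t$ we have $E_t=E^\circ$. When case 5 occurs we have $E_t=E(W)$.

When case 4 occurs, the distinguished entry and the $\beta$ at $u_t^\to$ both have age $t+1$. Any lower neighbor is older, since otherwise $u_t$ and $u_t^\downarrow$ would both lie in $\mathrm{rec}(W_t)$. So the entry slides right, giving $E_{t+1}$.

In all these tableaux the undistinguished entries come from successive records, so their ages strictly increase along rows and columns. None of them is out of order. ∎

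**Proof of Theorem A(3).** We use induction on the number of arms and legs.

Suppose first that $W$ has arms, with largest index $c$. Let the first cell created by arm uncrowding be $u$, created by the $m$-th bump, and put $W^*=B^mW$. Then $Q(W)$ is $Q(W^*)$ with $\alpha_c$ added at $u$.

We claim that $u$ is strictly left of every other $\alpha_c$ in $Q(W)$. Let the $m$ bumps act on arms at positions $d_0<\dots<d_{m-1}$. In $W^*$ the home of $d_n$ is in column $c+n+1$. Let the bumps for the next arm of column $c$ act at $d_0',d_1',\dots$, so that $d_0'<d_0$. If $d_n'<d_n$, then $d_n$ is still in column $c+n+1$ when $d_n'$ is bumped. So no cell is created, and $d'_{n+1}\le d_n$. By induction the next cell is created beyond column $c+m$, which is the column of $u$. Repeating this argument proves the claim.

Slides move $\alpha$-entries only right or down. So $\mathrm{jdt}$ selects the entry at $u$ only once no other entry is out of order. It therefore first transforms $Q(W^*)$ into $\mathrm{jdt}(Q(W^*))$, which is $E(W^*)$ by induction.

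Now apply Lemma 4.3 to $B^{m-1}W,\dots,BW,W$ in turn. We get $P(W)=P(W^*)$, which by induction is the semistandard tableau produced by uncrowding. We also get $E(W)$ from $E(W^*)$ by placing $\alpha_{c+m-1}$ at $u$ and sliding it, while lowering its index to $c$ in stages.

Lowering an index raises the age, and the direction of a slide does not depend on the index. So all these moves are still slides if the index is $c$ from the start. No other entry is out of order during them, and no entry of $E(W)$ is out of order. Thus $\mathrm{jdt}(Q(W))=E(W)$.

If $W$ has legs but no arms, apply the case just proved to its transpose. Only one color occurs, so $\mathrm{jdt}$ does nothing for either word. ∎

## 5. Proof of Theorem B

Fix $c\ge1$. Call a proper word *separated* if it has no $A_c$, or if the position $k$ of §4.2 exists and all letters $A_{c+1}$ come after it.

**Lemma 5.1.** For each shape, $B_c$ is a bijection from the separated words containing an $A_c$ to the separated words containing an $A_{c+1}$.

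*Proof.* After the bump, $a$ has its home in column $c+1$, follows every $A_c$, and precedes every $A_{c+1}$. So the image is separated.

Conversely, take a separated word whose first $A_{c+1}$ is at position $k$, with home $y=(q,c+1)$. Let $h$ be the position of $H_y$, and let $e$ be the last position before $k$ with home $y$. By separation, every $A_c$ precedes $e$.

(i) Suppose that $e\ne h$ and $(q+1,c)$ is present at time $e$. Then $Y_e=L_q$. Put $A_c$ at $e$ and $L_q$ at $k$. Both letters are allowed, with target $y^\downarrow$.

(ii) Otherwise, put $A_c$ at $h$ and $H_y$ at $k$. No old $A_c$ follows $h$, since it would lie between $h$ and $e$ and would require $(q+1,c)$. Similarly, no $L_q$ between $h$ and $k$ has target $y^\downarrow$. The only other letters in this range whose targets require $y$ are letters $L_{q-1}$ with target $y^\to$. Their target becomes $y$, and their homes remain beyond column $c+1$. So we obtain a word.

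In both cases the new $A_c$ is the last one, and $k$ is the next position with home in column $c+1$. So the new word is separated, and $B_c$ sends it to the given word.

Finally, a bump that moves a letter $L$ leads to case (i) with $e=a$. A bump that moves a letter $H$ leads to case (ii) with $h=a$, because the legs that move with $a$ had home $(q,c)$. So the two maps are mutually inverse. ∎

Among proper words of shape $\nu$ and length $N$ with no $A_{c+1}$, let $\mathcal Y(\nu)$ be the separated words and $\mathcal Z(\nu)$ the others. Thus $\mathcal Z(\nu)$ consists of the words on which $B_c$ creates a cell. It is empty unless $\nu$ has an addable cell in column $c+1$.

**Lemma 5.2.** The following maps are descent-preserving bijections.

1. The map that applies $B_c$ until no $A_c$ remains, from $\mathcal Y(\nu)$ to the proper words of shape $\nu$ and length $N$ with no $A_c$.
2. If $u=(p,c+1)$ is addable to $\nu$ and $\nu^+=\nu\cup\{u\}$, the map
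$$\mathcal Z(\nu)\sqcup\mathcal Z(\nu^+)\to\mathcal Y(\nu^+)$$
that replaces the last $A_c$ by $H_u$ on the first set, and by $L_p$ on the second.

*Proof.* Part 1 follows by iterating Lemma 5.1.

For part 2, append $H_u$ to the words in $\mathcal Z(\nu)$ and $L_p$ to those in $\mathcal Z(\nu^+)$. This gives exactly the proper words of shape $\nu^+$ and length $N+1$ with no $A_{c+1}$ and with $k=N+1$. By Lemma 5.1, $B_c$ maps them bijectively to the separated words whose only $A_{c+1}$ is the last letter. Deleting that letter gives $\mathcal Y(\nu^+)$.

Descents are preserved by Lemma 4.1. ∎

**The involution.** Fix $N$. We perform steps $(d,c)$ for $d=N,N-1,\dots,1$ and, for each $d$, for $c=d,\dots,N$. Step $(d,c)$ moves the arms that started in column $d$ from column $c$ to column $c+1$.

Before this step, consider the set $\mathcal X$ of pairs $(W,R)$ such that, for some $\nu$:

- $W$ is a proper word of length $N$ and shape $\nu$, with no $A_j$ for $j\ge d$, $j\ne c$;
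- $R\in\mathrm{PP}(\nu/\lambda)$ has entries $\ge d$, and its entries $d$ lie in columns $\le c$.

The weight is $\mathrm{wt}(W)\mathrm{wt}(R)$, with each $A_c$ weighted $\alpha_d$. The set $\mathcal X'$ after the step is defined in the same way with $c+1$ in place of $c$. The first of all these sets consists of the proper words of shape $\lambda$. The last consists of the standard pairs $(T,R)$ of Theorem B.

Fix $R$, and let $\nu^m$ be $\nu$ with the cells $(p,c+1),\dots,(p+m-1,c+1)$ added to the bottom of column $c+1$, whenever this is a partition. By Lemma 5.2, the part of $\mathcal X'$ that extends $R$ is identified with
$$\bigsqcup_{m\ge0}\mathcal Y(\nu^m)\;\cong\;\mathcal Y(\nu)\ \sqcup\ \bigsqcup_{m\ge1}\bigl(\mathcal Z(\nu^{m-1})\sqcup\mathcal Z(\nu^m)\bigr).$$
Here we restrict to words with the permitted letters $A_j$, which the bijections respect.

The part $\mathcal Y(\nu)\sqcup\mathcal Z(\nu)$ gives a weight-preserving copy of $\mathcal X$ in $\mathcal X'$. Every $V\in\mathcal Z(\nu^m)$ with $m\ge1$ occurs twice, once in $\mathcal Y(\nu^m)$ and once in $\mathcal Y(\nu^{m+1})$. The two occurrences have the opposite weights
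$$\pm\,\mathrm{wt}(V)\,\mathrm{wt}(R)\,\beta_p\cdots\beta_{p+m-1}.$$
Match them, and carry all earlier matches along the embedding $\mathcal X\to\mathcal X'$.

At the end we have a sign-reversing involution that preserves descents, so it extends to all tableaux by Lemma 2.2. Its fixed points are the image of a weight-preserving injection from $\mathrm{HVT}(\lambda)$. This proves the identity.

**The fixed points.** At step $(d,c)$ the injection applies $B_c$ until no $A_c$ remains, and writes $d$ in any cell created. So it moves the arms of column $d$ one column at a time, whereas arm uncrowding moves them one arm at a time. We show that the results agree.

Take a word that is separated for $c$ and contains an $A_c$, and a bump $B_{c'}$ with $c'>c$. This bump affects only letters and homes in columns $c'$ and $c'+1$. If $c'=c+1$, it affects only positions after $k$. Thus neither of $B_c$ and $B_{c'}$ changes the positions or letters used by the other. They commute, $B_{c'}$ creates the same cell (if any) in either order, and separation is preserved.

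When the arms of column $d$ are uncrowded, the word is separated for $d$ from the first $B_d$ onward. So all the bumps $B_d$ may be performed first. The same argument then applies to $B_{d+1}$, and so on. ∎

## 6. Proof of Theorem C

A *coloring* is a colored tableau with all ages $1$. Its cell $(i,j)$ has weight $a_j:=\alpha_{j-1}$ or $b_i:=\beta_{i-1}$. A *layer* is a marked reverse plane partition whose entries all equal a fixed $n$. Write $x=x_n$.

**Proposition 6.1.** Let $\theta=\lambda/\rho$. There is an explicit weight-preserving bijection between

- triples $(\nu,\text{ coloring of }\nu/\rho,\text{ layer on }\lambda/\nu)$, and
- triples $(\mu,\text{ layer on }\mu/\rho,\text{ coloring of }\lambda/\mu)$, with $\sigma$ applied to the weight of the layer.

*Proof of Theorem C from Proposition 6.1.* A marked reverse plane partition is a sequence of layers, and its weight is the product of theirs. Passing the colored region through the layers $1,2,\dots$ in turn gives the case $k=1$. An element of $\mathrm{Dec}_k$ is a sequence of $k$ colorings, with age $1$ outermost. Passing them through in the order $1,\dots,k$ gives the general case.

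Now take $\rho=\varnothing$ and $k\ge\max(\lambda_1,\ell(\lambda))$, and restrict to terms with only positive indices. On the left we have $\nu=\varnothing$, since any entry in $(1,1)$ has nonpositive index. On the right the marked reverse plane partition can have no factor $\alpha$ or $\beta$, so it is a semistandard tableau. Every element of $\mathrm{Dec}^+(\lambda/\mu)$ has ages at most $k$, so all of them occur. ∎

To prove Proposition 6.1, we encode both kinds of triple in a single set of states.

### 6.1. States and sweeps

A *state* is a coloring of $\theta$ together with $w_i\ge0$ *tokens* in each nonempty row $i$. Its weight is the weight of the coloring times $\prod_i(x/b_i)^{w_i}$.

The *forward sweep* is a sequence of walks. To start a walk, spend a token in the lowest row that still has one, and begin at the leftmost cell of that row. Then move as follows.

- From an $\alpha$-cell, step right.
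- From a $\beta$-cell in a row with an unspent token, spend one token, *star* the current column, and step right.
- From any other $\beta$-cell, step up.

The walk ends when it steps out of $\theta$. It *succeeds* if that step is vertical and *fails* otherwise. The sweep stops at the first failure. It *succeeds* if all tokens are spent without a failure.

The *backward sweep* is the same procedure rotated by $180^\circ$. Its walks start at the rightmost cell of the highest row with a token, and they step left or down.

A walk leaves a row vertically only after spending all the tokens there. So the walks of one sweep occupy disjoint sets of rows.

The cells of a walk form a ribbon. The ribbon, its last step and its starred columns determine the colors on it and the tokens spent. A cell has color $\alpha$ exactly when it is left by an unstarred horizontal step. One token is spent in the starting row, and one in the row of each starred step. Any set of horizontal steps can be the starred set.

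**Lemma 6.2.** The first kind of triple in Proposition 6.1 corresponds bijectively to the set $\mathcal B$ of states whose backward sweep succeeds. The second kind corresponds to the set $\mathcal F$ of states whose forward sweep succeeds. Both correspondences preserve weights.

*Proof.* Consider a connected component of a layer, occupying rows $p,\dots,q$ and columns $s,\dots,e$. Its cells are of three types.

- The southwest cell $(i,j)$ of a $2\times2$ block has weight $\alpha_j$ or $\beta_{i-1}$. Regard this choice as a color of the block.
- The top cell of a column $j<e$ has weight $y_j\in\{\alpha_j,x\}$.
- The last cell of row $i$ has weight $\beta_{i-1}$ if $i>p$, and $x$ if $i=p$.

All these choices are independent, and the component has weight
$$x\prod_{p<i\le q}b_i\prod_{s\le j<e}y_j\times(\text{block weights}).\tag{2}$$
The weight of a block is the weight its color would have in the southeast cell of the block. After applying $\sigma$, it is the weight that color would have in the northwest cell.

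Given $\nu$, take in each component of $\lambda/\nu$ the cells that are not southeast cells of blocks. We obtain ribbons in disjoint sets of rows, each joining the last cell of a row of $\theta$ to the bottom cell of a column of $\theta$. Every such family comes from a unique $\nu$. Namely, $\nu_i+1$ is the leftmost column of a ribbon cell in row $i$, and $\nu_i=\lambda_i$ if there is none. These families are exactly the possible routes of a successful backward sweep.

Star the step from column $j+1$ to column $j$ when $y_j=x$. This determines the tokens and the colors on the ribbons. Keep the coloring of $\nu/\rho$, and put the color of each block in its southeast cell. This is a bijection onto $\mathcal B$. A ribbon and its tokens have weight
$$\frac{x}{b_p}\prod_{p\le i\le q}b_i\prod_{s\le j<e}y_j,$$
in agreement with (2).

For a layer on $\mu/\rho$, use the rotated construction, with block colors in northwest cells. A ribbon and its tokens now have weight
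$$\frac{x}{b_q}\prod_{p\le i\le q}b_i\prod_{s\le j<e}\sigma(y_j),$$
in agreement with $\sigma$ applied to (2). ∎

### 6.2. Flips

Suppose the forward sweep fails at a walk $U$ occupying rows $p,\dots,q$. We say that it fails *cleanly* if

- $U$ spends all the tokens of row $p$, and
- the walks of the backward sweep that start above row $p$ all succeed and stay above row $p$.

Define clean failure of the backward sweep by rotation.

The ribbon of $U$ joins the first cell of row $q$ to the last cell of row $p$. Whether it is traversed forward or backward as a failing walk, each of its columns is left horizontally. The *flip* of a clean forward failure replaces the colors on $U$, and the tokens in rows $p,\dots,q$, by those of the failing backward walk with the same ribbon and the same starred columns.

**Lemma 6.3.** The flip is a weight-preserving bijection from clean forward failures to clean backward failures.

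*Proof.* Rows outside $p,\dots,q$ are unchanged. After the flip, the backward sweep succeeds above row $p$. It then retraces $U$, spends all tokens of row $q$, and fails. The forward walks that preceded $U$ still succeed and stay below row $q$. So we have a clean backward failure, and the rotated operation is the inverse map.

In either direction, the ribbon and its tokens have weight
$$\frac{x}{b_pb_q}\prod_{p\le i\le q}b_i\prod_{j\text{ unstarred}}a_j\prod_{j\text{ starred}}x .\qquad∎$$

**Lemma 6.4.** If one of the two sweeps succeeds or fails cleanly, then the other also succeeds or fails cleanly.

*Proof.* By symmetry, assume that the backward sweep succeeds or fails cleanly, and that the forward sweep fails at a walk $U$ in rows $p,\dots,q$. If a backward walk fails, it ends in a row $q^*\ge q$, because forward walks starting below row $q^*$ succeed.

Suppose that no backward walk meets row $p$. Then the backward walks starting above row $p$ stay above it, and hence succeed. Row $p$ has no tokens, since otherwise the next backward walk would start there. So the failure of $U$ is clean.

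Otherwise, let $V$ be the backward walk meeting row $p$. Let it occupy rows $p',\dots,q'$, and put $r=\min(q,q')$. For $p\le i\le r$, let $V$ occupy columns $l_i,\dots,m_i$ of row $i$, and let $e_i$ be the leftmost column of $U$ in that row.

We have $e_r\le l_r$. If $r=q$, this holds because $U$ starts at the left end of its row. If $r=q'<q$, then $V$ succeeds, so $l_r>\lambda_{r+1}\ge e_r$.

Write $[\,\cdot\,]$ for $1$ or $0$ according as a statement is true or false. The walk $U$ finds $n_i=w_i-[i=q]$ unspent tokens in row $i$. It therefore steps up at the $(n_i+1)$-st $\beta$-cell it meets there, if there is one.

The walk $V$ spends all tokens of row $i$, and it leaves that row downward unless $i=q^*=q$. So the number of its $\beta$-cells in row $i$ is
$$w_i-[i=p']+[V\text{ leaves row }i\text{ downward}]\ \ge\ n_i+1-[i=p'].\tag{3}$$
Hence, if $e_i\le l_i$ and $i>p'$, then $U$ steps up from row $i$ in a column $\le m_i=l_{i-1}$.

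By descending induction, $e_p\le l_p$. Since $U$ does not step up from row $p$, we must have $p=p'$. By (3), $U$ passes at least $n_p$ cells of color $\beta$ in row $p$, so it spends all the tokens there. Since $V$ starts in row $p$, the earlier backward walks succeed and stay above row $p$. So the failure is clean. ∎

**Proof of Proposition 6.1.** Let $\Omega$ be the set of states in which each sweep succeeds or fails cleanly. By Lemmas 6.3 and 6.4, $\Omega$ contains $\mathcal B$ and $\mathcal F$, and the flip is a weight-preserving bijection
$$\Omega\setminus\mathcal F\longrightarrow\Omega\setminus\mathcal B.$$
Starting from a state in $\mathcal B$, flip until the forward sweep succeeds. No state repeats, because the flip is injective and never lands in $\mathcal B$. Only finitely many states have a given weight, so the process ends in $\mathcal F$. Reverse flips give the inverse map. Lemma 6.2 completes the proof. ∎

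The number of flips is at most $|\theta|\,\ell(\lambda)$. Indeed, there are at most $|\theta|$ tokens. A flip lowers the sum of their row indices by the number of vertical steps of $U$ in unstarred columns. If that number were zero, the flip would fix the state, which cannot happen during the process.

**Example.** Let $\theta=(2,2)/(1)$. Color $(1,2)$ and $(2,1)$ with $\alpha$, and let the layer be the cell $(2,2)$. The weight is $\alpha_0\alpha_1x$. In the corresponding state, $(2,2)$ has color $\beta$ and row $2$ has one token. The forward walk visits $(2,1),(2,2),(1,2)$ and fails. After one flip, $(1,2)$ has color $\beta$, both cells of row $2$ have color $\alpha$, and the token is in row $1$. The forward sweep now succeeds. The new layer is the cell $(1,2)$, and the weight is again $\alpha_0\alpha_1x$.
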